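\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Sb}{\overline{\Sigma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pf}{pf}

\begin{document}

\title[A short proof of irreducibility]{A short proof of irreducibility for the moduli space of rank two bundles of odd degree on a very general quintic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mestrano and Simpson: on a very general quintic surface, stable rank two bundles with determinant $\Oo(1)$ exist exactly when $c_2\geq 4$, and for each such $c_2$ their moduli space is irreducible.
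\end{abstract}

\maketitle

\section{Introduction}

Fix a very general surface $X$ of degree five in $\pp^3_{\cc}$. For an integer $c$, write $\Mb(c)$ for the projective moduli scheme of stable torsion-free sheaves of rank $2$ on $X$ with determinant $\Oo_X(1)$ and $c_2=c$. Write $M(c)$ for the open subscheme of locally free sheaves. One calls such a space \emph{good} if each of its irreducible components is generically smooth of the expected dimension $4c-20$.

Irreducibility of $M(c)$ was obtained by Nijsse \cite{Nijsse} for $c\geq 16$. Mestrano and Simpson dealt with $c\leq 9$ in \cite{MS1}, and with the bundles in $M(10)$ having seminatural cohomology in \cite{MS2}. Building on these three papers, they arrived in \cite{MS} at the following result, which we prove here by a shorter route.

\begin{theorem}[Mestrano--Simpson]
\label{main}
\leavevmode
\begin{enumerate}
\item For $c\leq 3$ the space $\Mb(c)$ is empty. For every $c\geq 4$ the space $M(c)$ is nonempty and irreducible.
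\item The space $\Mb(c)$ is irreducible when $c\geq 11$ and reducible when $5\leq c\leq 9$. There are exactly two irreducible components in $\Mb(10)$, namely the closure of $M(10)$ and the locus $M(10,4)$ of sheaves $F$ with $c_2(F^{**})=4$.
\item If $c\geq 10$ then $\Mb(c)$ is good. If $4\leq c\leq 9$ then $M(c)$ is not good.
\end{enumerate}
\end{theorem}

No statement from \cite{MS1,MS2,MS,Nijsse} will be assumed. Besides textbook material we quote three general theorems: that of Ellingsrud and Lehn on Quot schemes \cite{EL}, that of Beauville on Pfaffian resolutions \cite{Beauville}, and that of Fulton and Lazarsfeld on degeneracy loci \cite{FL}.

We do keep several ideas from the earlier work, and include their proofs. The double dual stratification and the use of elementary modifications to reach the boundary are O'Grady's \cite{OGrady}. Nijsse adapted them to the quintic, and Lemma \ref{sigma} is essentially his. The estimate of obstructed bundles by spectral covers comes from \cite{MS1,MS}, as does the use of a monodromy-invariant component, which rests on a suggestion of Hirschowitz. The remark that for $c\geq 11$ it suffices to combine connectedness with a bound on the singular locus is due to Pal, see \cite[\S 9]{MS}.

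\medskip

\begin{center}
{\large \em Outline of the proof}
\end{center}

There are three new arguments, one for each range of $c$.

For $c\leq 9$ every bundle has a section, vanishing on a subscheme $P$ of length $c$. The Cayley--Bacharach condition says that the linear forms span an isotropic subspace for a nondegenerate quadratic form on $H^0(\Oo_P(1))$. This is the classical description of self-associated points, see \cite[\S 7]{EP}. By Witt's theorem, the configurations in $\pp^3$ whose span has a given dimension form an irreducible family. We pass to a fixed quintic by considering two configurations at once, as in the proof of Bertini's theorem in \cite{Jouanolou}. This treats the six values $4\leq c\leq 9$ together, with no classification of special positions.

For $c=10$, a bundle $E$ with $H^0(E)=0$ and $H^1(E(1))\neq 0$ receives a nonzero map from $\Omega^1_{\pp^3}(1)|_X$. Such bundles depend on at most $19$ parameters, whereas the moduli space has dimension $20$. The general member of every component is therefore the cokernel of a skew-symmetric matrix of fixed shape, and these matrices form a vector space. This replaces both \cite{MS2} and the analysis of the boundary in \cite[\S\S 6--8]{MS}. Bundles with Pfaffian resolutions on a general quintic were studied earlier by Chiantini and Faenzi \cite{CF}.

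For $c\geq 11$, a dimension count shows that $\Mb(c)$ is normal, so only connectedness is at issue. We begin as Nijsse does, by modifying a bundle along a plane section. The modifications are parametrized by a Quot scheme on that curve, and the new point is to use its connectedness. In a component with no boundary points and no sections, this produces a complete family of bundles with stable restrictions to the curve, of a larger dimension than is possible.

\section{Preliminary facts}

By the Noether--Lefschetz theorem, $\Pic(X)$ is generated by $\Oo_X(1)=K_X$. Hence $X$ contains no line, and every plane section $C$ is an integral curve, with $\chi(\Oo_C)=-5$ and dualizing sheaf $\Oo_C(2)$. We have $H^1(\Oo_X(m))=0$ for all $m$, and $\chi(\Oo_X(m))=5+5m(m-1)/2$.

A torsion-free sheaf $F$ of rank $2$ with determinant $\Oo_X(1)$ is stable if and only if $H^0(F^{**}(-1))=0$. For $E\in M(c)$, Riemann--Roch and Serre duality give
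\begin{equation}
\label{rr}
\chi(E(m))=5m^2+10-c,\qquad h^i(E(m))=h^{2-i}(E(-m)).
\end{equation}
Put $W:=\Omega^1_{\pp^3}(1)|_X$. The Euler sequence $0\to W\to \Oo_X^4\to\Oo_X(1)\to 0$ and its dual give
\begin{equation}
\label{euler}
H^0(W)=H^0(W^*(-1))=0,\quad H^0(W(1))=\textstyle\bigwedge^2\cc^4,\quad h^0(W(2))=20.
\end{equation}

\subsection{Deformations and quotients}
\label{deformations}

We refer to \cite[\S\S 4.5, 4.6]{HL} for the following. The rank $2$ is prime to the degree $5$, so there is a universal sheaf on $\Mb(c)\times X$. A \emph{co-obstruction} of $F\in\Mb(c)$ is a trace-free map $F\to F(1)$. Let $o(F)$ be the dimension of the space of these maps, an upper semicontinuous function of $F$. For a bundle, $o(E)=h^0(\Sym^2E)$. The tangent space to $\Mb(c)$ at $F$ has dimension $4c-20+o(F)$, and the germ of $\Mb(c)$ is defined in it by $o(F)$ equations. Thus every component has dimension at least $4c-20$, and $\Mb(c)$ is smooth of this dimension wherever $o(F)=0$.

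\begin{theorem}[{Ellingsrud--Lehn \cite[Theorem 1]{EL}}]
\label{el}
Let $E$ be a bundle of rank $k$ on a smooth projective surface, and let $\ell\geq 1$. The scheme of quotients of $E$ of length $\ell$ is irreducible of dimension $(k+1)\ell$. The quotients supported at a given point form a subset of dimension $k\ell-1$.
\end{theorem}

The case $k=1$, due to Fogarty and Brian\c{c}on, has two consequences that we shall use. Finite subschemes of a smooth surface are smoothable, and the subschemes of length $\ell$ supported on a given curve form a family of dimension at most $\ell$.

\subsection{Monodromy}
\label{monodromy}

Let $B\subset\pp^{55}$ be the variety of smooth quintics, and let $\mathcal Y\to B$ be a morphism of finite type. Over a dense open subset of $B$, the irreducible components of the fibers form a finite covering space. Its monodromy orbits correspond to the components of $\mathcal Y$ which dominate $B$. (This is the Galois action on the components of the geometric generic fiber, spread out by \cite[\S 9.7]{EGA}.) In particular, if $\mathcal Y$ is irreducible, then the general fiber is empty or of pure dimension $\dim\mathcal Y-55$, and monodromy permutes its components transitively. We take $X$ to be general in this sense for each family considered below.

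\subsection{Sheaves with a section}

Let $\Sb_c$ be the set of pairs $(P,e)$, where $P\subset X$ is a subscheme of length $c$, and $e$ is a nonzero linear form on $H^0(\Oo_P(2))$, taken up to scale, which vanishes on the restrictions of all quadrics. It is a closed subset of a $\pp^{c-1}$-bundle over $\Hilb^c(X)$, and it is empty for $c\leq 0$. Call $e$ \emph{nondegenerate} if the symmetric form $(u,v)\mapsto e(uv)$ on $H^0(\Oo_P(1))$ is nondegenerate. This defines an open subset $\Sigma_c\subset\Sb_c$. Here is the Serre correspondence in these terms.

\begin{lemma}
\label{serre}
There is a morphism $\Sb_c\to\Mb(c)$ whose fiber over $F$ is $\pp H^0(F)$. The preimage of $M(c)$ is $\Sigma_c$.
\end{lemma}

\begin{proof}
By stability, a nonzero section of $F\in\Mb(c)$ generates a saturated subsheaf. It therefore gives a nonsplit extension
\begin{equation}
\label{ext}
0\to\Oo_X\to F\to J_P(1)\to 0,
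\end{equation}
where $J_P$ is the ideal of a subscheme of length $c$. The class of the extension lies in $\Ext^1(J_P(1),\Oo_X)=H^1(J_P(2))^*$, which is the space of forms $e$ vanishing on quadrics.

Conversely, every nonsplit extension \eqref{ext} is stable. Indeed, a destabilizing subsheaf would split it over a subsheaf of $J_P(1)$ with quotient $Q$ of finite length, and $\Ext^1(Q,\Oo_X)=0$. Since $H^2(J_P(2))=0$ for all $P$, the duality above holds in families, and we get the morphism.

Finally, dualizing \eqref{ext} shows that $\mathcal Ext^1(F,\Oo_X)$ is the quotient of the $\Oo_P$-module $H^0(\Oo_P(2))^*$ by the submodule generated by $e$. It vanishes exactly when $e$ is nondegenerate.
\end{proof}

If $P$ spans a linear subspace of dimension $r$ in $\pp^3$, then \eqref{ext} gives
\begin{equation}
\label{sections}
h^0(F)=4-r.
\end{equation}

\begin{lemma}
\label{sigma}
Every component of $\Sb_c$ has dimension at least $3c-11$, with equality if $c\geq 10$. For $c\geq 11$ the space $\Sb_c$ is connected.
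\end{lemma}

\begin{proof}
The lower bound holds because $\Sb_c$ is locally defined by $10$ equations in an irreducible variety of dimension $3c-1$.

Consider the locus in $\Hilb^c(X)$ where $h^0(J_P(2))=k$. The fibers of $\Sb_c$ over it are projective spaces of dimension $c-11+k$. For $k=0$ this contributes at most $3c-11$. The pairs consisting of a quadric section of $X$ and a subscheme of length $c$ in it depend on at most $9+c$ parameters. So for $k\geq 1$ our locus has dimension at most $9+c-(k-1)$, and it contributes at most $2c-1$. This is at most $3c-11$ when $c\geq 10$.

For $c\geq 11$, the proper map from $\Sb_c$ to the connected scheme $\Hilb^c(X)$ has nonempty connected fibers.
\end{proof}

A single construction supplies the special bundles that we need.

\begin{lemma}
\label{example}
Let $1\leq r\leq 3$ and $2r+2\leq c\leq 5r$. Let $R\subset\pp^3$ be a rational normal curve of degree $r$ transverse to $X$, and let $P$ consist of $c$ of the points of $R\cap X$. Then there is an $e$ with $(P,e)\in\Sigma_c$, and the corresponding bundle satisfies $o(E)\leq\binom{5-r}{2}$.

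Furthermore, $\Sigma_c$ is nonempty for every $c\geq 4$.
\end{lemma}

\begin{proof}
In an affine coordinate on $R$, the points of $P$ become numbers $t_1,\ldots,t_c$ and quadrics become polynomials of degree at most $2r\leq c-2$. By Lagrange interpolation these are killed by the nondegenerate form
$$
e(q)=\sum_i \frac{q(t_i)}{\prod_{j\neq i}(t_i-t_j)}.
$$
From \eqref{ext} we get an exact sequence $0\to E\to\Sym^2E\to J_P^2(2)\to 0$. A quadric in $H^0(J_P^2(2))$ contains $R$, since $c>2r$. At a point of $P$ its differential vanishes on the tangent spaces of both $X$ and $R$, hence is zero. The quadric is therefore singular along the span of $P$, so it is a quadratic form in the $3-r$ equations of that span. With \eqref{sections} this gives $o(E)\leq (4-r)+\binom{4-r}{2}=\binom{5-r}{2}$.

A general translate of a rational normal curve is transverse to $X$, so we have examples for $4\leq c\leq 10$. For $c\geq 11$ take $c$ general points. No $c-1$ of them lie on a quadric, so evaluation of quadrics at any one of them is a linear combination of the other evaluations. A general linear relation $e$ then has all its coefficients nonzero.
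\end{proof}

\section{Irreducibility for $c_2\leq 9$}

\begin{proposition}
\label{small}
The space $M(c)$ is empty for $c\leq 3$. For $4\leq c\leq 9$ it is irreducible and not good, and its dimension is shown in Table \ref{table}.
\end{proposition}

\begin{table}[h]
\caption{\label{table} Dimensions for $c\leq 9$; a general $P$ spans a $\pp^r$}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$c$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$\\
\hline
$r$ & $1$ & $1$ & $2$ & $2$ & $3$ & $3$\\
\hline
$\dim\Sigma_c$ & $4$ & $5$ & $8$ & $10$ & $13$ & $16$\\
\hline
$\dim M(c)$ & $2$ & $3$ & $7$ & $9$ & $13$ & $16$\\
\hline
\end{tabular}
\end{table}

Assume $c\leq 9$ throughout this section. By \eqref{rr} every $E\in M(c)$ has $2h^0(E)\geq\chi(E)>0$, so $\Sigma_c\to M(c)$ is surjective.

Let $\Sigma_c^r\subset\Sigma_c$ be the locus where $P$ spans a linear subspace of dimension $r$. For $(P,e)\in\Sigma^r_c$, the linear forms restrict to a subspace of dimension $r+1$ in $H^0(\Oo_P(1))$. It is isotropic, because $e$ vanishes on quadrics. Hence
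$$
2r+2\leq c .
$$
This forces $c\geq 2$, hence $r\geq 1$, hence $c\geq 4$, which proves the emptiness statement. Moreover $r=1$ requires $c\leq 5$, as $X$ contains no line. We are left with
\begin{equation}
\label{cases}
r=1\ \text{ for } c=4,5;\qquad r=2\ \text{ for } c=6,7;\qquad r\in\{2,3\}\ \text{ for } c=8,9.
\end{equation}

\subsection{Configurations in $\pp^3$}

\begin{lemma}
\label{quintics}
A subscheme $P\subset X$ of length $c$, with $4\leq c\leq 9$, imposes independent conditions on quintics.
\end{lemma}

\begin{proof}
Choose a plane section $C$ such that $P\cap C$ has length at least $3$. We have
$$
0\to J_{P'}(4)\to J_P(5)\to J_{P\cap C/C}(5)\to 0,
$$
where the residual subscheme $P'$ has length at most $6$. The Hilbert function of a finite scheme increases strictly until it reaches the length. If $P'$ has length $6$ it is not contained in a line, so this function is at least $3$ in degree $1$. In all cases, then, $H^1(J_{P'}(4))=0$.

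The sheaf $J_{P\cap C/C}(5)$ is torsion-free of rank one on the integral curve $C$, with Euler characteristic at least $11$. It has no nonzero map to $\Oo_C(2)$, whose Euler characteristic is $5$. Its $H^1$ vanishes by duality, and so $H^1(J_P(5))=0$.
\end{proof}

We now forget $X$. For $(c,r)$ as in \eqref{cases}, let $S^r$ be the variety of pairs $(P,e)$ of the following kind. The subscheme $P\subset\pp^3$ has length $c$, spans a $\pp^r$, has embedding dimension at most $2$ at each point, and imposes independent conditions on quintics. The form $e$ on $H^0(\Oo_P(2))$, taken up to scale, is nondegenerate and vanishes on quadrics.

\begin{lemma}
\label{witt}
The variety $S^r$ is irreducible, and its general member has $P$ reduced. The number $d_r:=\dim S^r-c$ is given by
$$
d_1=c,\qquad d_2=2c-4,\qquad d_3=3c-11 .
$$
The variety of triples $(P,e,x)$ with $(P,e)\in S^r$, $P$ reduced and $x\in P$ is irreducible too.
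\end{lemma}

\begin{proof}
We first deform a given pair $(P,e)$ to a reduced one. Trivialize $\Oo_P(1)$, so that the coordinates $x_0,\ldots,x_3$ become elements of the algebra $A_0=H^0(\Oo_P)$ and $e$ becomes a linear form on it. Since $P$ embeds in a smooth surface, $A_0$ belongs to a flat family of algebras $A_t$ over a disc, reduced for $t\neq 0$. Extend $e$ to a family of linear forms $e_t$. After shrinking the disc, the forms $e_t(uv)$ are nondegenerate and have orthonormal bases depending holomorphically on $t$.

Extend each $x_i$ to $x_{i,t}\in A_t$ by keeping its coefficients in these bases constant. Then $e_t(x_{i,t}x_{j,t})=0$, and the $x_{i,t}$ span a space of dimension $r+1$. For small $t$ they embed ${\rm Spec}\,A_t$ in $\pp^3$. The remaining conditions are open, so we have obtained the required deformation in $S^r$.

If $P$ is reduced, we can choose vectors $v_1,\ldots,v_c\in\cc^4$ over its points in such a way that $e(q)=\sum q(v_i)$. They are unique up to order, signs and a common scalar. Let $\Lambda$ be the $4\times c$ matrix with these columns. The conditions on the span and on quadrics read
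$$
{\rm rk}\,\Lambda=n:=r+1,\qquad \Lambda\Lambda^{t}=0,
$$
and the other conditions are open. By Witt's theorem, the solutions form a single orbit of $GL(4)\times O(c)$. Choosing first the isotropic row space and then the four rows, we find that this orbit has dimension
$$
n(c-n)-\binom{n+1}{2}+4n .
$$
Changing the sign of one column has no effect on $(P,e)$. So an open subset of a single orbit of the connected group $GL(4)\times SO(c)$ maps onto the reduced pairs, with fibers of dimension $1$. It also maps onto the triples, by taking $x=[v_1]$. The lemma follows.
\end{proof}

\subsection{Configurations on $X$}

\begin{proof}[Proof of Proposition \ref{small}]
Let $4\leq c\leq 9$. The incidence variety
$$
\{((P,e),X')\in S^r\times B : P\subset X'\}
$$
is open in a $\pp^{55-c}$-bundle over $S^r$, hence irreducible. Its fiber over $X$ is $\Sigma_c^r$ by Lemma \ref{quintics}, and is nonempty by Lemma \ref{example}. Thus $\Sigma^r_c$ has pure dimension $d_r$. For $c=8,9$ we have $d_2<3c-11$, so $\Sigma_c^2$ is nowhere dense in $\Sigma_c$ by Lemma \ref{sigma}. From now on let $r$ have the value shown in Table \ref{table}. Then $\Sigma_c^r$ is dense in $\Sigma_c$.

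Put $m=4$ if $r=1$, and $m=3$ otherwise. Every $P$ occurring in $S^r$ lies on a surface of degree $5-m$, since $c\leq 9$. Let $S\subset S^r$ be the open subset where $P$ is reduced and imposes independent conditions on forms of degree $m$. It contains the examples of Lemma \ref{example}, because $c\leq rm+1$. As $X$ is general, the subset $S_X\subset S$ defined by $P\subset X$ is therefore dense in $\Sigma_c$.

We claim that for any curve $D\subset X$, the pairs with $P\cap D=\emptyset$ are dense in $S_X$. Consider the finite \'etale cover of $S_X$ formed by the triples $(P,e,x)$ with $x\in P$. By the last assertion of Lemma \ref{witt}, it is the fiber of an irreducible variety over $B$, so monodromy is transitive on its components. One component dominates $X$: in Lemma \ref{example}, a small translation of $R$ moves a point of $R\cap X$ to any nearby point of $X$. Hence all components dominate $X$, and the claim follows.

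Let $U\subset S\times S$ be the open subset where the two subschemes $P_1,P_2$ are disjoint and their union imposes independent conditions on quintics. Then $U_X:=U\cap(S_X\times S_X)$ is dense in $S_X\times S_X$. Indeed, given $P_1$, choose a surface of degree $5-m$ through it. By the claim, this surface misses $P_2$ for a dense set of choices in $S_X$. Multiplying its equation by forms of degree $m$ gives quintics which vanish on $P_1$ and take arbitrary values on $P_2$. Since $P_1$ imposes independent conditions, so does $P_1\cup P_2$.

The components of $U_X$ thus correspond to the ordered pairs of components of $S_X$. But $U_X$ is the fiber over $X$ of an open subset of a $\pp^{55-2c}$-bundle over the irreducible variety $U$. So monodromy is transitive on these ordered pairs. As it preserves the diagonal, $S_X$ has just one component. Hence $\Sigma_c$ and $M(c)$ are irreducible, and $\dim M(c)=d_r-(3-r)$ by \eqref{sections}.

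Finally, a nonzero section $s$ of $E$ gives the nonzero co-obstruction $v\mapsto (s\wedge v)s$. Every tangent space of $M(c)$ then has dimension greater than $4c-20$, so $M(c)$ is not good.
\end{proof}

\section{The double dual stratification}

If $F\in\Mb(c)$, then $F^{**}\in M(c')$ for some $c'$ with $4\leq c'\leq c$. In particular $\Mb(c)$ is empty for $c\leq 3$. Write $M(c,c')$ for the locus with a given value of $c'$, so that $M(c,c)=M(c)$.

The number $c-c'$ is the length of $F^{**}/F$, and also of $\mathcal Ext^1(F,\Oo_X)$. Dualizing a two-term locally free resolution of the universal sheaf shows that the latter length is upper semicontinuous. So the strata are locally closed, and $M(c,4)$ is closed.

The stratum $M(c,c')$ is the bijective image of a relative Quot scheme, projective over $M(c')$, whose fibers are irreducible of dimension $3(c-c')$ by Theorem \ref{el}. Together with Proposition \ref{small} this gives the following.

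\begin{lemma}
\label{strata}
If $M(c')$ is irreducible then so is $M(c,c')$. We have $\dim M(c,4)=3c-10$, and $\dim M(c,c')\leq 3c-11$ for $5\leq c'\leq 9$.
\end{lemma}

\begin{corollary}
\label{reducible}
For $5\leq c\leq 9$ the space $\Mb(c)$ is reducible.
\end{corollary}

\begin{proof}
Its nonempty open subset $M(c)$ has smaller dimension than $M(c,4)$.
\end{proof}

We next bound the locus where $o(F)>0$. Note that the co-obstructions of $F$ are those co-obstructions of $F^{**}$ which carry $F$ into $F(1)$.

\begin{lemma}
\label{smoothpoints}
We have $o(F)=0$ for a general $F$ in $M(10,9)$, and for a general $F$ in $M(c,4)$ when $c\geq 10$.
\end{lemma}

\begin{proof}
These strata are irreducible, so one example in each is enough. A nonzero co-obstruction of a bundle $E$ is not scalar at a general point $x$, so it does not preserve the kernel of a general quotient $E\to\cc_x$. Taking $\ell$ such quotients successively, at distinct points, we get a kernel $F$ with $o(F)\leq\max(0,o(E)-\ell)$. Lemma \ref{example} provides $E\in M(9)$ with $o(E)\leq 1$, and $E\in M(4)$ with $o(E)\leq 6$.
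\end{proof}

The proof of the next lemma is a condensed form of the argument in \cite{MS1} and \cite[\S 10]{MS}.

\begin{lemma}
\label{spectral}
The bundles $E\in M(c)$ with $H^0(E)=0$ and $o(E)>0$ form a subset of dimension at most $9$.
\end{lemma}

\begin{proof}
Let $\phi$ be a nonzero co-obstruction of such a bundle, and put $q:=-\det\phi\in H^0(\Oo_X(2))$. Suppose that $q=l^2$ for a linear form $l$, possibly zero. Then $\phi-l$ has rank one, and its kernel is $\Oo_X(-k)$ with $k\geq 1$ since $H^0(E)=0$. Its image in $E(1)$ has determinant $\Oo_X(k+1)$, which contradicts stability.

So $q$ is not a square, and its divisor is reduced because $\Oo_X(1)$ generates $\Pic(X)$. Up to scale $q$ varies in $\pp^9$. It suffices to show that each $q$ arises from at most countably many bundles.

Let $X^\circ$ be the complement of the finitely many singular points of the divisor of $q$. Let $\pi:Z\to X^\circ$ be the smooth connected double cover $t^2=q$. As $\phi^2=q$, letting $t$ act by $\phi$ exhibits $E|_{X^\circ}$ as the direct image of a line bundle on $Z$. This line bundle determines $E$. We are reduced to showing that $\Pic(Z)$ is countable. That will follow from $H^0(Z,\Omega_Z^1)=0$, since a smooth compactification of $Z$ then has irregularity zero.

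The conormal sequence $0\to\Oo_X(-4)\to W\to\Omega^1_X(1)\to 0$ and \eqref{euler} give $H^0(\Omega^1_X(1))=0$, hence also $H^0(\Omega^1_X)=0$. The same holds on $X^\circ$ by Hartogs' theorem. A $1$-form on $Z$ invariant under the involution descends to $X^\circ$, so it is zero. If $\omega$ is anti-invariant, then $t\omega$ descends to a section of $\Omega^1_{X^\circ}(1)$, so $\omega$ is zero as well.
\end{proof}

\begin{proposition}
\label{good}
The space $\Mb(c)$ is good for $c\geq 10$, and normal for $c\geq 11$.
\end{proposition}

\begin{proof}
For $c'\geq 5$, the bundles $E\in M(c')$ with $o(E)>0$ form a set of dimension at most $3c'-11$. This follows from Proposition \ref{small} if $c'\leq 9$, and from Lemmas \ref{sigma} and \ref{spectral} if $c'\geq 10$. The sheaves $F\in M(c,c')$ with $o(F)>0$ lie over this set, so they form a set of dimension at most $3c-11$. The same bound holds for $c'=4$, by Lemmas \ref{strata} and \ref{smoothpoints}.

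For $c\geq 10$ we have $3c-11<4c-20$, so $\Mb(c)$ is good. By \S\ref{deformations} it is then a local complete intersection. Its singular locus has codimension at least $c-9$, so Serre's criterion gives normality for $c\geq 11$.
\end{proof}

\section{Irreducibility for $c_2=10$}

\begin{proposition}
\label{vanishing}
A general bundle in any irreducible component of $M(10)$ satisfies $H^0(E)=0$ and $H^1(E(1))=0$.
\end{proposition}

\begin{proof}
All components have dimension $20$, while the bundles with a section depend on at most $19$ parameters by Lemma \ref{sigma}. We show that the same bound holds for the bundles with $H^0(E)=0$ and $H^1(E(1))\neq 0$.

For such a bundle, \eqref{rr} gives $H^1(E)=0$ and $H^1(E(-1))\neq 0$. Tensoring $0\to\Oo_X(-1)\to\Oo_X^4\to W^*\to 0$ with $E$, we find
$$
\Hom(W,E)\cong H^1(E(-1))\neq 0 .
$$
Let $\psi:W\to E$ be nonzero. If it had rank one, it would factor through a subsheaf $\Oo_X(-j)\subset E$ with $j\geq 1$, contrary to \eqref{euler}. So $\psi$ has rank two. Its kernel is a line bundle $\Oo_X(-k)$, with $k\geq 1$ by \eqref{euler}. We get an injection of bundles
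$$
N:=\bigl(W/\Oo_X(-k)\bigr)^{**}\hookrightarrow E,\qquad \det N=\Oo_X(k-1),
$$
and hence $k\leq 2$.

If $k=2$, then $E=N$. This bundle is determined by a point of $\pp H^0(W(2))=\pp^{19}$.

If $k=1$, then $N$ is determined by a point of $\pp H^0(W(1))=\pp^5$, that is, by a skew form on $\cc^4$. This form is nondegenerate. Otherwise the map $\Oo_X(-1)\to W\subset\Oo_X^4$ would be $(-x_1,x_0,0,0)$ in suitable coordinates. Projection to the last two factors would give an injection $N\to\Oo_X^2$, which is an isomorphism since $\det N$ is trivial, contradicting $H^0(E)=0$. It follows that $\Oo_X(-1)$ is a subbundle of $W$, and $\chi(N)=15-10=5$.

The determinant of $N\to E$ vanishes on a plane section $C$. By Cramer's rule $E(-1)\subset N$. The quotient $L:=N/E(-1)$ is a subsheaf of $E|_C$, so it is torsion-free on $C$. It has rank one on $C$, and $\chi(L)=5-5=0$. The bundle $E$ is recovered from $N$, $C$ and the quotient $N|_C\to L$.

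The kernel $K$ of this quotient is torsion-free of rank one, with $\chi(K)=-10$. The tangent space to the Quot scheme of $N|_C$ is $\Hom(K,L)$. If it had dimension at least $12$, there would be a nonzero map vanishing on a divisor $D$ of $11$ smooth points of $C$. As $C$ is integral, this would be an injection $K\to L(-D)$ with finite cokernel, which is impossible since $\chi(L(-D))=-11$. So the case $k=1$ accounts for at most $5+3+11=19$ parameters.
\end{proof}

We use the following case of \cite[Theorem B and Corollary 2.4]{Beauville}.

\begin{theorem}[Beauville]
\label{pfaffian}
Let $E$ be a rank two bundle with determinant $\Oo(1)$ on a smooth quintic surface, such that $H^1(E(m))=0$ for all $m$. Then its minimal resolution on $\pp^3$ can be written
$$
0\to L_0^*(-4)\stackrel{\alpha}{\longrightarrow}L_0\to E\to 0,
$$
where $L_0$ is a sum of line bundles, $\alpha$ is skew-symmetric, and $\pf\alpha$ is an equation of the surface. Conversely, a sheaf on the surface having such a resolution carries a perfect skew-symmetric pairing with values in $\Oo(1)$.
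\end{theorem}

\begin{theorem}
\label{ten}
The space $M(10)$ is irreducible. Its closure and $M(10,4)$ are the two irreducible components of $\Mb(10)$.
\end{theorem}

\begin{proof}
All components of $\Mb(10)$ have dimension $20$. By Lemma \ref{strata} they are the closed stratum $M(10,4)$ and the closures of the components of $M(10)$. The latter space is nonempty by Lemma \ref{example}. We show that monodromy is transitive on its components and fixes one of them.

Let $E\in M(10)$ satisfy the two conditions of Proposition \ref{vanishing}. By \eqref{rr} we have $H^1(E)=H^2(E)=0$ and $h^0(E(1))=5$. In particular $E$ is $2$-regular in the sense of Castelnuovo--Mumford. Therefore $H^1(E(m))=0$ for $m\geq 0$, and then for all $m$ by duality. Also, the module $\bigoplus_m H^0(E(m))$ is generated in degrees $1$ and $2$. Theorem \ref{pfaffian} gives a minimal resolution
$$
0\to\Oo_{\pp^3}(-3)^5\oplus\Oo_{\pp^3}(-2)^a\stackrel{\alpha}{\longrightarrow}\Oo_{\pp^3}(-1)^5\oplus\Oo_{\pp^3}(-2)^a\to E\to 0 .
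$$
By minimality $\Oo_{\pp^3}(-2)^a$ injects into $\Oo_{\pp^3}(-1)^5$, so $a\leq 5$. Since $\alpha$ is skew-symmetric and injective, $a$ is odd. Adding constant blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, we get a skew-symmetric resolution with $a=5$.

In the vector space of all skew-symmetric maps of this shape with $a=5$, consider the open subset where $\pf\alpha$ defines a smooth quintic. At a point of this quintic $\alpha$ has corank exactly $2$, since corank $4$ or more would make the Pfaffian singular. The cokernel is killed by $\pf\alpha$, so it is a rank two bundle on the quintic. It has determinant $\Oo(1)$ by Theorem \ref{pfaffian}, and $c_2=10$ by its Hilbert polynomial. Stability is a further open condition.

We have thus found an irreducible variety mapping to the relative moduli space over $B$. By Proposition \ref{vanishing} its image is dense in $M(10)$ for every very general quintic. By \S\ref{monodromy}, monodromy is transitive on the components of $M(10)$.

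On the other hand, $M(10,9)$ is irreducible, and by Lemma \ref{smoothpoints} it contains a smooth point of $\Mb(10)$. It therefore lies in exactly one component of $\Mb(10)$. Since the strata are defined in the family over $B$, this component is fixed by monodromy. It is not $M(10,4)$, so it is the closure of a component of $M(10)$.
\end{proof}

\section{Deformation to the boundary}

Fix a smooth plane section $C\subset X$. It has genus $6$, so the moduli space of stable rank two bundles on $C$ with a given determinant has dimension $15$. The first lemma is a variant of a result of O'Grady, see \cite{OGrady} and \cite[\S 9.2]{HL}. We prove it by the usual argument with infinitesimal neighborhoods.

\begin{lemma}
\label{rigid}
Let $T$ be a projective variety and $\mathcal G$ a rank two bundle on $T\times X$. Suppose that the bundles $G_t$ have the same determinant, and that all the $G_t|_C$ are stable. Then $T$ has a closed subvariety of dimension at least $\dim T-15$ along which the $G_t$ are all isomorphic.
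\end{lemma}

\begin{proof}
Map $T$ to the moduli space of bundles on $C$, and replace it by a reduced irreducible component of a fiber, of dimension at least $\dim T-15$. Choose a point $0\in T$. After twisting $\mathcal G$ by a line bundle from $T$, there is an isomorphism $\Oo_T\boxtimes G_0\to\mathcal G$ over $T\times C$ which is the identity over $0$.

Suppose that it has been extended to $T\times nC$ for some $n\geq 1$, still as the identity over $0$. The obstruction to extending it to $T\times(n+1)C$ lies in
$$
H^1(T\times C,\Oo_T\boxtimes V_n),\qquad V_n:=\mathcal End(G_0)(-n)|_C .
$$
By stability $H^0(C,V_n)=0$. By the K\"unneth formula, restriction to $0\times C$ therefore identifies the obstruction group with $H^1(C,V_n)$. There the obstruction vanishes, because the identity extends. Any extension is again the identity over $0$, since $H^0(C,V_n)=0$.

Thus $G_0$ and $G_t$ are isomorphic on $nC$ for every $n$. For large $n$ we have $H^1(X,\mathcal Hom(G_0,G_t)(-n))=0$, so the isomorphism lifts to a map on $X$. Its determinant is a nonzero constant.
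\end{proof}

For a rank two bundle $V$ of degree $0$ on $C$, let $Q_d(V)$ be the projective Quot scheme of its quotient sheaves of rank one and degree $d$. These quotients may have torsion. Part (a) of the next lemma is a case of Ghione's Brill--Noether theorem for bundles \cite{Ghione}, which we deduce from \cite{FL}. The dimension bound in (b) is as in \cite{OGrady}.

\begin{lemma}
\label{quot}
Let $d\geq 3$.
\begin{enumerate}
\item[(a)] The scheme $Q_d(V)$ is nonempty and connected.
\item[(b)] If all the quotients in $Q_d(V)$ are line bundles, then $d=3$, the bundle $V$ is stable, and $\dim Q_3(V)\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Taking the dual of the kernel maps $Q_d(V)$ onto
$$
\Delta:=\{N\in\Pic^d(C) : H^0(V\otimes N)\neq 0\},
$$
and the fibers are projective spaces. So it suffices to treat $\Delta$. We have $\chi(V\otimes N)=2d-10$, hence $\Delta=\Pic^d(C)$ when $d\geq 6$.

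For $3\leq d\leq 5$ we use the theorem of Fulton and Lazarsfeld \cite[\S 1]{FL}. It says that if $u:\mathcal A\to\mathcal B$ is a map of bundles of ranks $a\leq b$ on an irreducible projective variety of dimension greater than $b-a+1$, and $\mathcal A^*\otimes\mathcal B$ is ample, then the locus where $u$ is not injective is nonempty and connected.

Let $\mathcal N$ be the Poincar\'e bundle, normalized at a point of $C$, and let $p$ be the projection to $\Pic^d(C)$. For a reduced divisor $D$ of large degree, $\Delta$ is the locus where the map of bundles
$$
p_*(V(D)\otimes\mathcal N)\to p_*(V(D)\otimes\mathcal N|_D)
$$
is not injective. Since $V$ is an extension of two line bundles, the source is an extension of two Picard bundles, and these have ample duals \cite[\S 2]{FL}. The target is a sum of algebraically trivial line bundles. Finally $b-a+1=11-2d<6$, so the theorem applies.

(b) If $V$ had a rank one quotient of degree less than $d$, then shrinking its kernel would give a point of $Q_d(V)$ with torsion. So there is no such quotient. Since $Q_3(V)\neq\emptyset$, we get $d=3$, and $V$ is stable.

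For $y\in C$, taking the fiber at $y$ defines a morphism $Q_3(V)\to\pp(V_y)=\pp^1$. Its degree on a given complete curve in $Q_3(V)$ does not depend on $y$. If this degree were zero, all the quotients on the curve would coincide. Hence these morphisms are finite.
\end{proof}

\begin{proposition}
\label{meets}
For $c\geq 11$, every connected component of $\Mb(c)$ contains a sheaf which has a nonzero section or is not locally free.
\end{proposition}

\begin{proof}
Suppose that a connected component $Y$ consists entirely of bundles without sections. It is projective, and its irreducible components have dimension at least $24$. By Lemma \ref{rigid}, some $E\in Y$ has a restriction to $C$ which is not stable. Since $\deg E|_C=5$, this restriction has a line subbundle of degree at least $3$.

Consider any $E\in Y$ and any line subbundle $L\subset E|_C$ of degree $d\geq 3$. Let $G$ be the kernel of $E\to (E|_C)/L$. It is a bundle with trivial determinant, it has $H^0(G)=0$, and there is an exact sequence
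$$
0\to E(-1)\to G\to L\to 0 .
$$
For $L'\in Q_d(G|_C)$, define $E'$ by $E'(-1):=\ker(G\to L')$. The sheaves $E'$ form a flat family containing $E$. They are stable, because $(E')^{**}(-1)\subset G$ has no sections. By Lemma \ref{quot}(a) they all belong to $Y$, so they are all locally free.

It follows that no $L'$ has torsion. Otherwise $E'(-1)$ would be a proper subsheaf of finite colength in the kernel of $G\to L'/{\rm torsion}$, and so would not be reflexive. Lemma \ref{quot}(b) now gives
\begin{equation}
\label{conclusion}
d=3,\qquad G|_C\ \text{is stable},\qquad \dim Q_3(G|_C)\leq 1 .
\end{equation}

Let $T$ be the relative Quot scheme of pairs $(E,L)$, where $E\in Y$ and $L\subset E|_C$ is an invertible subsheaf of degree $3$. It is projective. By \eqref{conclusion} it is nonempty and each $L$ is a subbundle. The map $T\to Y$ is injective, as a rank two bundle of degree $5$ has at most one line subbundle of degree $3$.

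The image of $T$ in $Y\times\Pic^3(C)$ is the determinantal locus where $E|_C\otimes L^{-1}$ has a nonzero section. Since $\chi(E|_C\otimes L^{-1})=-11$, this locus has codimension at most $12$. Therefore
$$
\dim T\geq 24+6-12=18 .
$$

The bundles $G$ form a family over $T$, with stable restrictions to $C$. By Lemma \ref{rigid}, they are all isomorphic to a single $G$ along a subvariety $T'\subset T$ of dimension at least $3$. The image of $T'$ in $Y$ has the same dimension, and it is contained in the image of the map $Q_3(G|_C)\to Y$, $L'\mapsto E'$. This contradicts \eqref{conclusion}.
\end{proof}

\section{Irreducibility for $c_2\geq 11$}

\begin{theorem}
\label{large}
For $c\geq 11$, the spaces $\Mb(c)$ and $M(c)$ are nonempty and irreducible.
\end{theorem}

\begin{proof}
They are nonempty by Lemma \ref{example}. As $\Mb(c)$ is normal by Proposition \ref{good}, it suffices to show that it is connected. By Proposition \ref{small}, Theorem \ref{ten} and induction on $c$, we may assume that $M(c')$ is irreducible for $4\leq c'<c$. The strata $M(c,c')$ with $c'<c$ are then irreducible by Lemma \ref{strata}.

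The locus of sheaves with a nonzero section is the image of $\Sb_c$, so it is connected by Lemma \ref{sigma}. It meets each of these strata. Indeed, Lemma \ref{example} gives $E\in M(c')$ with a nonzero section $s$, and we may take the common kernel of $c-c'$ quotients $E\to\cc_x$, at distinct points, each of which kills $s$.

The sheaves which have a section or are not locally free therefore form a connected subset of $\Mb(c)$. By Proposition \ref{meets} this subset meets every connected component. Hence $\Mb(c)$ is connected.
\end{proof}

This completes the proof of Theorem \ref{main}. Part (1) follows from Proposition \ref{small} and Theorems \ref{ten} and \ref{large}. Part (2) follows from the same two theorems and Corollary \ref{reducible}. Part (3) is contained in Propositions \ref{small} and \ref{good}.

\end{document}
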